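\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}

\title[Realization of complex volume forms]
{Realization of complex volume forms by totally real embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the complex-valued $n$-forms which are induced from
$dz_1\wedge\ldots\wedge dz_n$ by totally real embeddings of a compact
$n$-manifold in $\C^n$, $n\geq2$. Each isotopy class of embeddings induces
all exact nowhere vanishing forms in the corresponding homotopy class, in
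both the smooth and the real analytic categories. This solves a problem of
Gong, who treated small perturbations of the standard torus. The result
follows from a sharp theorem of Nash--Kuiper type, valid for any holomorphic
volume form, in which the role of shortness is played by the convex order.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the forms which a holomorphic volume form
induces on totally real submanifolds. Throughout, $M$ is a connected compact
smooth manifold without boundary, of dimension $n\geq2$; we fix an
orientation if it has one. By $X$ we denote an $n$-dimensional complex
manifold with a nowhere vanishing holomorphic $n$-form $\Omega$. The main
case is $X=\C^n$ with $\Omega=dz_1\wedge\ldots\wedge dz_n$.

A smooth complex-valued $n$-form on $M$ without zeros will be called a
{\it complex volume form}. Two such forms are {\it homotopic} if they are
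joined by a path of complex volume forms. A smooth mapping
$\varphi\colon M\to X$ is a totally real immersion exactly when the induced
form
$$
\omega_\varphi=\varphi^*\Omega
$$
is a complex volume form. Locally a complex volume form is
$\omega=e^{i\mu}\rho\,dx$ with $\rho>0$. The density $|\omega|=\rho|dx|$ is
globally defined, and the {\it phase} $\mu$ is defined modulo $\pi$, or
modulo $2\pi$ when $M$ is oriented. An immersion $\varphi$ is
{\it non-critical} if the phase of $\omega_\varphi$ has no critical point.

For a real analytic embedding, $\omega_\varphi$ is the complete invariant
with respect to unimodular transformations, i.e.\ biholomorphic mappings
which are defined near $\varphi(M)$ and preserve $\Omega$. Indeed, an
analytic diffeomorphism matching two induced forms complexifies to such a
mapping. X.~Gong studied this invariant locally in \cite{gong1}, and globally
in \cite{gong2}. He asked whether a given form with non-critical phase is
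induced by an immersion in $\C^n$. The form must be exact. By a KAM
iteration, he showed that this suffices for analytic forms close to the one
induced on the standard torus \cite[Theorem~1.4]{gong2}.

Away from a known solution, the $h$-principles of M.~Gromov \cite{gromov}
(see also F.~Forstneri\v c \cite{forstneric}) control the homotopy class of
$\omega_\varphi$, but not the form itself. The phase and the density have
been studied from a variational point of view by V.~Borrelli \cite{borrelli}
and by J.~Lotay and T.~Pacini \cite{lotay}. Parallelizable Stein manifolds
were recently shown to admit locally biholomorphic mappings to $\C^n$
\cite{stein}, a statement which involves neither injectivity nor a prescribed
Jacobian.

Our first result solves Gong's problem for every manifold, with no assumption
on the phase, and for embeddings as well as immersions.

\begin{thm}\label{thm:cn}
Let $\varphi_0\colon M\to\C^n$ be a totally real embedding and $\omega$ a
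complex volume form on $M$. Then $\varphi_0$ can be deformed through totally
real embeddings to an embedding $\varphi$ with $\omega_\varphi=\omega$ if and
only if $\omega$ is exact and homotopic to $\omega_{\varphi_0}$. If $M$ and
$\omega$ are real analytic, $\varphi$ can be chosen real analytic. The same
statements hold for immersions.
\end{thm}

\begin{cor}\label{cor:all}
Let $\omega$ be an exact complex volume form on $M$.

{\rm(a)} $\omega$ is induced by an immersion in $\C^n$ if and only if
$TM\otimes\C$ is trivial.

{\rm(b)} $\omega$ is induced by an embedding in $\C^n$ if $M$ is a torus
$T^n$, an orientable $3$-manifold, or an orientable manifold of even
dimension with $\chi(M)=0$ and trivial $TM\otimes\C$.

The mapping can be chosen real analytic when the data are real analytic.
\end{cor}

Thus the unimodular equivalence classes of all totally real analytic $n$-tori
in $\C^n$ correspond bijectively to the analytic complex volume forms on
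$T^n$ with zero integral, taken modulo analytic diffeomorphisms. The
corresponding assertion fails for $n=1$, where $\omega=d\varphi$ determines
$\varphi$ up to a constant. We can also replace the necessary conditions in
\cite[Proposition~1.1]{gong2} by a criterion.

\begin{cor}\label{cor:nc}
$M$ has a non-critical totally real embedding in $\C^n$ if and only if it has
a totally real embedding in $\C^n$ and fibers over the circle. The same holds
for immersions.
\end{cor}

One might expect to prove Theorem~\ref{thm:cn} by a uniformly small
corrugation of $\varphi_0$. This is never possible.

\begin{prop}\label{prop:rigid}
If smooth mappings $\varphi_k\colon M\to X$, all inducing the same form
$\omega$, converge uniformly to a totally real embedding $\varphi_0$, then
$\omega_{\varphi_0}=\omega$.
\end{prop}

We therefore ask only that the image be close to $\varphi_0(M)$. A function
$p\colon\C\to\R$ is {\it sublinear} if it is convex and positively
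homogeneous of degree one. For $\omega=a\,dx$ in positively oriented
coordinates, put $p(\omega)=p(a)|dx|$. We write $\omega_0\preceq\omega$ if
\begin{equation}\label{eq:order}
\int_Mp(\omega_0)\leq\int_Mp(\omega)
\end{equation}
for all sublinear $p$. Linear functions $p$ show that the two forms then have
the same integral. When $M$ is non-orientable, we require \eqref{eq:order}
only for even $p$, for which $p(\omega)$ needs no orientation. The main
result of the paper is as follows.

\begin{thm}\label{thm:main}
Let $\varphi_0\colon M\to X$ be a totally real embedding, let
$\omega_0=\omega_{\varphi_0}$, and let $\omega$ be a complex volume form on
$M$. The following are equivalent.

{\rm(a)} $\omega$ is homotopic to $\omega_0$, and $\omega_0\preceq\omega$.

{\rm(b)} In every neighborhood of $\varphi_0(M)$, one can deform $\varphi_0$
through totally real embeddings to an embedding $\varphi$ with
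$\omega_\varphi=\omega$.

In this case one can arrange that $\varphi\circ\Psi$ is uniformly as close to
$\varphi_0$ as we please, for some diffeomorphism $\Psi$ isotopic to the
identity, and that $\varphi$ is real analytic if $M$ and $\omega$ are.
\end{thm}

Condition \eqref{eq:order} takes the place of shortness in the Nash--Kuiper
theorem \cite{nash}, although here the solutions are smooth or analytic. For
oriented $M$ and exact forms, it says that one plane convex curve fits inside
a translate of another; for Gong's tori these are the curves in his normal
form. If $\omega_0$ has constant phase, as for a special Lagrangian
submanifold, Jensen's inequality reduces it to $\int\omega=\int\omega_0$.

The order $\preceq$ is the one used by D.~Blackwell \cite{blackwell} to
compare experiments. Its connection with mixing by diffeomorphisms is
familiar in fluid mechanics from the work of A.~Shnirelman
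\cite{shnirelman}; see also \cite{dolce}. We combine this idea with Moser's
method \cite{moser}, the Nash--Moser theorem, and convex integration. The
point of the proof is to mix $\omega$ so that its integrals along a family of
curves take exactly the required values. The equation then becomes an
ordinary differential equation.

The plan of the paper is the following. Section~2 proves
Proposition~\ref{prop:rigid} and the necessity of \eqref{eq:order}. In
section~3 we construct exact corrugations of embeddings and reduce the
analytic case to the smooth one. Section~4 contains the mixing construction.
The proofs of the theorems and corollaries are completed in section~5.

\section{Rigidity and the convex order}

In this section we derive the obstructions from the Cauchy theorem, and then
interpret them by convex curves. We shall often use that a sublinear $p$ is
the maximum of the real linear functions $\ell\leq p$, and that its Lipschitz
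constant is the largest norm $|\ell|$ among them.

\subsection{The necessary conditions}
Continuous functions on a compact totally real submanifold are uniform limits
of functions holomorphic near it \cite{hormander}, \cite{harvey}. In the two
proofs below we may assume that $M$ is oriented, by lifting the mappings to
the orientation cover of $M$ and the corresponding double cover of a tubular
neighborhood of $\varphi_0(M)$. If $h$ is holomorphic on an open set in which
$\varphi$ is homotopic to $\varphi_0$, then $h\Omega$ is closed and
\begin{equation}\label{eq:cauchy}
\int_M(h\circ\varphi)\,\omega_\varphi=
\int_M(h\circ\varphi_0)\,\omega_{\varphi_0}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Apply \eqref{eq:cauchy} to $\varphi_k$ and let $k\to\infty$. We get
$\int(h\circ\varphi_0)(\omega-\omega_{\varphi_0})=0$ for all $h$ holomorphic
near $\varphi_0(M)$, and the functions $h\circ\varphi_0$ are dense in $C(M)$.
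\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)} in Theorem~\ref{thm:main}]
The forms are clearly homotopic. Write $p(z)=\max_{w\in C}\re(wz)$ with $C$
compact and convex, and let $\delta>0$. A partition of unity gives a
continuous $w\colon M\to C$ with
$\re\int w\,\omega_0>\int p(\omega_0)-\delta$. Choose $h$ with
$|h\circ\varphi_0-w|<\delta$, and a neighborhood of $\varphi_0(M)$ on which
$h$ stays within distance $\delta$ of $C$. For $\varphi$ given by (b) in this
neighborhood, \eqref{eq:cauchy} yields
$$
\int p(\omega_0)-\delta-\delta\int|\omega_0|\leq
\re\int(h\circ\varphi)\,\omega\leq\int p(\omega)+\delta\int|\omega|.
$$
Now let $\delta\to0$.
\end{proof}

\subsection{The convex curve of a form}
Let $M$ be oriented and $\omega$ exact. The image of $|\omega|$ under
$e^{i\mu}$ is a measure on $S^1$ with barycenter $0$, which is not carried by
a line. By Minkowski's theorem it is the distribution, with respect to arc
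length, of the unit tangent of a closed convex curve. The region $P(\omega)$
bounded by this curve is unique up to translation. For the normal form in
\cite[Theorem~1.3]{gong2}, it is $(2\pi i)^{n-1}$ times the region bounded by
the curve $g$ which appears there.

\begin{prop}
For exact complex volume forms on an oriented $M$, one has
$\omega_0\preceq\omega$ if and only if $P(\omega)$ contains a translate of
$P(\omega_0)$.
\end{prop}
\begin{proof}
This is a standard duality in convex geometry; compare \cite{lutwak}. Let
$h,h_0$ be the support functions of $P(\omega),P(\omega_0)$. If $p(iz)$ is
the support function of $C$, then $\int p(\omega)$ is twice the mixed area of
$C$ and $P(\omega)$. It thus equals $\int h\,dS_C$, where $S_C$ is the
length measure of $C$ on $S^1$. Hence $\omega_0\preceq\omega$ means that
$\int(h-h_0)\,dS\geq0$ for all positive measures $S$ on $S^1$ with barycenter
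$0$. By the Hahn--Banach theorem, this holds exactly when $h-h_0$ has a
linear minorant.
\end{proof}

\section{Deformations of totally real embeddings}

We first consider deformations which are small with all their derivatives.
With their help we then make deformations which are only uniformly small.

Fix Riemannian metrics on $M$ and $X$. Unless otherwise stated, convergence
is in the $C^\infty$ topology. An embedding is {\it $\epsilon$-isotopic} to
$\varphi$ if it is joined to $\varphi$ through totally real embeddings at
uniform distance less than $\epsilon$ from $\varphi$. A {\it chart} is a
diffeomorphism $x=(x_1,x')$ of an open subset of $M$ onto $\R^n$. In a chart,
a {\it line} always means a line parallel to the $x_1$-axis, and
$\partial_1=\partial/\partial x_1$.

\subsection{The linearized equation}
Let $\varphi$ be a totally real immersion. Then $d\varphi$ extends to a
complex linear isomorphism $\varphi_*\colon TM\otimes\C\to\varphi^*TX$. By
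Cartan's formula, the variation of $\omega_\varphi$ in the direction
$\xi=\varphi_*V$ is
\begin{equation}\label{eq:lin}
d(\iota_V\omega_\varphi).
\end{equation}
Let $A$ be either $M$ or a closed spherical shell in a chart. Let $E_A$ be
the space of exact complex $n$-forms in the first case, and the space of
complex $n$-forms supported in $A$ with zero integral in the second.

\begin{lemma}\label{lem:nm}
{\rm(i)} Let $\varphi_k\to\varphi$, and let $\sigma_k\to0$ in $E_A$. For
large $k$ there are mappings $\varphi_k'\to\varphi$, equal to $\varphi_k$
outside $A$, with $\omega_{\varphi_k'}=\omega_{\varphi_k}+\sigma_k$.

{\rm(ii)} If \eqref{eq:lin} vanishes, there are positive numbers $t_k\to0$
and sections $\zeta_k\to\xi$ such that $\exp(t_k\zeta_k)$ induces
$\omega_\varphi$.
\end{lemma}
\begin{proof}
We use the Nash--Moser theorem in the following form
\cite[Theorem~III.1.1.3]{hamilton}: a smooth tame mapping between open sets
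of tame Fr\'echet spaces is open, provided that its derivative has a smooth
tame family of right inverses. The spaces of sections supported in $A$ are
tame \cite[II.1.3]{hamilton}, and so is the direct summand $E_A$.

On $E_A$ there is a tame linear right inverse $G$ of $d$, whose values are
supported in $A$. For $A=M$ it is given by Hodge theory. For
$A=[0,1]\times S^{n-1}$ and $\sigma=dt\wedge\sigma_t$, solve
$d\gamma=\int_0^1\sigma_s\,ds$ on the connected manifold $S^{n-1}$ by Hodge
theory. Then put $G\sigma=\int_0^t\sigma_s\,ds-d(\chi(t)\gamma)$, with
$\chi=0$ near $0$ and $\chi=1$ near $1$.

For small sections $\zeta$ of $\varphi^*TX$, let
$R(\zeta)=\omega_{\exp\zeta}-\omega_\varphi$. This is a differential
operator, hence smooth and tame. By \eqref{eq:lin},
$DR(\zeta)=d\circ T(\zeta)$, where $T(\zeta)$ is a bundle isomorphism onto
$\Lambda^{n-1}T^*M\otimes\C$ depending smoothly on the $1$-jet of $\zeta$.
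Thus $T(\zeta)^{-1}G$ is a smooth tame family of right inverses.

For (i), apply the theorem at $(0,0)$ to
$(\zeta,\zeta')\mapsto(\zeta,R(\zeta+\zeta')-R(\zeta))$, where $\zeta'$ is
supported in $A$ and the second component lies in $E_A$. For (ii), apply it
at $(0,\xi)$ to
$$
(t,\zeta)\mapsto\Bigl(t,\int_0^1DR(st\zeta)\zeta\,ds\Bigr).
$$
Here the second component equals $R(t\zeta)/t$ for $t\neq0$, and its
derivative in $\zeta$ is $DR(t\zeta)$. In both cases the full derivative is
triangular, so it has the required right inverses.
\end{proof}

\subsection{Analytic solutions}
We write $O(r^\infty)$ for a family of functions whose $C^k$ norms are
$O(r^m)$ as $r\to0$, for all $k$ and $m$. Let $N$ be a compact analytic
manifold and $N_r$ its $r$-neighborhood in a complexification. A smooth
function $f$ on $N$ has an extension $\tilde f$ such that
$\bar\partial\tilde f$ vanishes to infinite order on $N$. Solving
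$\bar\partial$ on $N_{2r}$ with $L^2$ estimates, as in \cite{hormander}, one
obtains holomorphic functions $f_r$ with
\begin{equation}\label{eq:hw}
f_r-\tilde f=O(r^\infty)\quad\text{on }N_r.
\end{equation}
In particular, each derivative of $f_r$ is bounded on $N_r$ uniformly in $r$.
This applies also to mappings into a Stein manifold, by embedding the latter
in a Euclidean space and using a holomorphic retraction. Recall that a
compact totally real submanifold has Stein tubular neighborhoods.

\begin{prop}\label{prop:an}
Let $\varphi$ be a smooth totally real embedding. If $M$ and
$\omega=\omega_\varphi$ are real analytic, then $\varphi$ is a limit of real
analytic embeddings which induce $\omega$.
\end{prop}
\begin{proof}
Extend $\omega$ holomorphically to some $M_{r_0}$. The graph of $\varphi$ is
totally real in $M_{r_0}\times X$, and the closed holomorphic form
$\Omega-\omega$ pulls back to zero on it. On a Stein tubular neighborhood of
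the graph we therefore have $\Omega-\omega=d\lambda$ with $\lambda$
holomorphic. The form $(\mathrm{Id},\varphi)^*\lambda$ is closed, so it
equals $\gamma+d\beta$ with $\gamma$ closed and analytic and $\beta$ smooth.

Express $\beta$ as a combination of analytic forms with smooth coefficients.
Let $\Phi_r$ and $\beta_r$ be the approximations \eqref{eq:hw} of $\varphi$
and $\beta$, and put
$$
\alpha_r=(\mathrm{Id},\Phi_r)^*\lambda-\gamma-d\beta_r .
$$
This holomorphic form is $O(r^\infty)$ on $M$, and each of its derivatives is
uniformly bounded on $M_r$. By Taylor's formula it is $O(r^\infty)$ on $M_r$.
Moreover, $\Phi_r^*\Omega=\omega+d\alpha_r$.

Define holomorphic vector fields by
$\iota_{V_t}(\omega+t\,d\alpha_r)=-\alpha_r$, $0\leq t\leq1$. They are
$O(r^\infty)$. Hence their time-one mapping $\Psi_r$ is defined on $M_{r/2}$
for small $r$, and $\Psi_r|_M\to\mathrm{Id}$. Moser's computation gives
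$\Psi_r^*\Phi_r^*\Omega=\omega$. The required embeddings are
$\Phi_r\circ\Psi_r|_M$.
\end{proof}

\subsection{Corrugation in a cube}
The next lemma turns a piece of a smooth embedding into a family of plane
curves, without changing the induced form.

\begin{lemma}\label{lem:str}
Let $\varphi$ be a totally real embedding and $D$ a closed ball in a chart.
Then $\varphi$ is a limit of embeddings $\varphi'$ such that
$\omega_{\varphi'}=\omega_\varphi$ and
$$
\varphi'(x)=\Phi(f(x),x')\quad\text{for }x\in D,\qquad
\Phi^*\Omega=dZ\wedge dz_2\wedge\ldots\wedge dz_n .
$$
Here $f$ is smooth and complex-valued, $\Phi$ is a biholomorphic mapping of a
domain in $\C^n$ into $X$, and $Z$ is holomorphic; all three depend on
$\varphi'$.
\end{lemma}
\begin{proof}
Write $\omega_\varphi=a\,dx$, and take concentric balls
$D\Subset D'\Subset D''$. Regarding $D''$ as a subset of a large flat torus,
we obtain from \eqref{eq:hw} holomorphic mappings
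$\Phi_r=\tilde\varphi+O(r^\infty)$ on the convex sets
$\{\re z\in D'',\ |\im z|<r\}$. Since $\varphi$ is a totally real embedding,
$\tilde\varphi$ is a diffeomorphism near the closure of $D''$. Hence $\Phi_r$
is biholomorphic for small $r$.

Write $\Phi_r^*\Omega=a_r\,dz$ and $Z_r(z)=\int_0^{z_1}a_r(w,z')\,dw$. The
functions $a_r$ are uniformly bounded away from zero, have uniformly bounded
derivatives, and equal $a+O(r^\infty)$ at real points. By the implicit
function theorem, the equation
$$
Z_r(f_r(x),x')=\int_0^{x_1}a(t,x')\,dt
$$
has a solution $f_r=x_1+O(r^\infty)$ on $D'$, whose center we have taken as
the origin. So $\Phi_r(f_r(x),x')$ induces $\omega_\varphi$ on $D'$, and it
equals $\exp\zeta_r$ with $\zeta_r\to0$.

Take a cutoff $\chi$ which equals $1$ near $D$ and is supported in
$\inte D'$, and put $\varphi_r=\exp(\chi\zeta_r)$. By Stokes' theorem,
$\omega_\varphi-\omega_{\varphi_r}\in E_A$, where $A$ is the shell between
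$D$ and $D'$. Lemma~\ref{lem:nm}(i) removes this error without changing
$\varphi_r$ on $D$.
\end{proof}

It is essential that the following proposition imposes no bound on the
derivatives of $g$.

\begin{prop}\label{prop:cube}
Let $\varphi$ be a totally real embedding, $Q$ a closed cube in a chart, and
$\epsilon>0$. There is $\eta>0$ with the following property. If $g$ is a
smooth complex function supported in $\inte Q$, if $|g|<\eta$, and if
$\omega_\varphi+\partial_1g\,dx$ has no zero, then this form is induced by an
embedding $\epsilon$-isotopic to $\varphi$.
\end{prop}
\begin{proof}
Write $\omega_\varphi=a\,dx$. Choose a cube $Q_1$ and a ball $D$ with
$Q\Subset Q_1\Subset D$. After a small isotopy we may assume that $\varphi$
has the form given in Lemma~\ref{lem:str}. For small $\eta$, the equation
$$
Z(h(x,w),x')=Z(f(x),x')+w,\qquad h(x,0)=f(x),
$$
defines a smooth function $h$ for $x\in D$, $|w|\leq2\eta$. Decrease $\eta$
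so that, for $x\in Q$ and $|w|\leq2\eta$, the point $\Phi(h(x,w),x')$ is
within $\epsilon/2$ of $\varphi(x)$ and is not in
$\varphi(M\setminus\inte Q_1)$.

Let $g$ be as in the statement. We claim that there is a smooth family $g_s$,
$0\leq s\leq1$, supported in $Q$, with
$$
g_0=0,\quad g_1=g,\quad |g_s|<2\eta,\quad a_s:=a+\partial_1g_s\neq0 .
$$
Since $n\geq2$, we have $a+\partial_1g=ae^u$ with $u$ supported in
$\inte Q$. For functions on $Q\times[0,1]$, the condition $a_s\neq0$ is an
open ample differential relation, because $\C\setminus\{0\}$ is connected and
has convex hull $\C$. Take the $1$-jet of $sg$ and replace its
$x_1$-derivative by $a(e^{su}-1)$. This is a formal solution, which is
holonomic near the boundary once $s$ is reparametrized to be constant near
the ends. By convex integration, a formal solution of an open ample relation
can be replaced by a solution uniformly close to its underlying function,
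relative to a closed set near which it is holonomic (\cite[2.4]{gromov},
\cite[Chapter~18]{em}). This proves the claim.

Put $\varphi_s(x)=\Phi(h(x,g_s(x)),x')$ on $D$ and $\varphi_s=\varphi$
outside $Q$. Then $\omega_{\varphi_s}=a_s\,dx$ in the chart. So $\varphi_s$
is a totally real immersion, and both preimages of each double point lie in
$\inte Q_1$. By compactness, the last two properties hold for all mappings
sufficiently $C^1$-close to some $\varphi_s$.

We now remove the double points. Let $\chi$ equal $1$ near $Q_1$ and be
supported in $\inte D$. Define complex vector fields $V_s$ on $M$ by
$$
\iota_{V_s}\omega_{\varphi_s}=d(\chi H_s\,dx_3\wedge\ldots\wedge dx_n),\qquad
H_s(x)=-i\int_0^{x_1}t\,a_s(t,x')\,dt,
$$
and put $\xi_s=\varphi_{s*}V_s$. The variation \eqref{eq:lin} vanishes for
$\xi_s$. On $Q_1$ the second component of $V_s$ is
$-\partial_1H_s/a_s=ix_1$. In the coordinates $z=\Phi^{-1}$ we have
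$z_j\circ\varphi_s=x_j$ for $j\geq2$, whence $dz_2(\xi_s)=ix_1$ on $Q_1$.
Consequently, if $t>0$ is small and $\zeta$ is $C^1$-close to $\xi_s$, the
mapping
$$
\bigl(t^{-1}\im z_2,\ \re z_2,\ldots,\re z_n\bigr)\circ\exp(t\zeta)
$$
is $C^1$-close to the identity on the convex set $Q_1$, and is therefore
injective there. Thus $\exp(t\zeta)$ is a totally real embedding of $M$
within distance $\epsilon$ of $\varphi$. The smallness required here is
uniform in $s$.

Apply Lemma~\ref{lem:nm}(ii) to $\varphi_1$ and $\xi_1$. For large $k$,
$\exp(t_k\zeta_k)$ is an embedding which induces $\omega_{\varphi_1}$. To
reach it from $\varphi$, follow $\exp(t\xi_0)$ for $0\leq t\leq t_k$, then
$\exp(t_k\xi_s)$ for $0\leq s\leq1$, and finally $\exp(t_k\zeta)$ with
$\zeta$ on the segment from $\xi_1$ to $\zeta_k$.
\end{proof}

\section{Mixing of complex volume forms}

In this section we first prescribe the induced form near the
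$(n-1)$-skeleton of a triangulation. We then correct it on the rest of $M$ by
a diffeomorphism and a single corrugation.

By a {\it skeleton} $(K,o)$ we mean the $(n-1)$-skeleton $K$ of a smooth
triangulation of $M$, together with an orientation $o$ of $M\setminus K$. If
$M$ is oriented, $o$ must be the given orientation. We write $\int_o$ for
integrals over $M\setminus K$ formed with $o$.

Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(D)] {\it The disc theorem} \cite[Chapter~8]{hirschbook}. Two
embeddings of a finite disjoint union of closed $n$-discs in a connected
$n$-manifold, $n\geq2$, differ by a compactly supported ambient isotopy. If
the manifold is orientable, one must assume that corresponding discs are
equally oriented.
\item[(L)] If a compact set in $\R^n$ meets every line in a finite set, then
its closed $t$-neighborhood meets every line in a set whose length tends to
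$0$ with $t$, uniformly in the line. This follows from Dini's theorem, as the
length is an upper semicontinuous function of $x'$.
\end{itemize}

\subsection{Prescribing the form near a skeleton}

\begin{lemma}\label{lem:sk}
Let $(K,o)$ be a skeleton, $\varphi$ a totally real embedding, and
$\sigma_t$, $0\leq t\leq1$, a smooth path of complex volume forms with
$\sigma_0=\omega_\varphi$. For each $\delta>0$ there is an embedding
$\varphi'$, $\delta$-isotopic to $\varphi$, with
$$
\omega_{\varphi'}(x)=\sigma_{s(x)}(x)+\vartheta(x),\qquad
\int_o\omega_{\varphi'}=\int_o\omega_\varphi .
$$
Here $s\colon M\to[0,1]$ is smooth, equals $1$ near $K$, and has support of
volume less than $\delta$. The form $\vartheta$ has uniform norm less than
$\delta$ and vanishes on $\supp s$.
\end{lemma}
\begin{proof}
Cover $K$ by the interiors of cubes $Q_1,\ldots,Q_m$, in charts for which
$\partial_1$ is transverse on $Q_j$ to all closed $(n-1)$-simplices. Then
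each line meets $K\cap Q_j$ in a finite set. Choose $\chi_j\geq0$ supported
in $\inte Q_j$ such that $\sum\chi_j\leq1$, with equality near $K$. By a
partition of unity in $x'$, choose $b_j$ supported in $\inte Q_j\setminus K$
with $\int b_j\,dx_1=1$ on each line meeting $\supp\chi_j$.

If $o$ is a constant multiple of the orientation of the chart on
$\inte Q_j\setminus K$, put $\gamma_j=0$. Otherwise $o$ jumps across an
$(n-1)$-simplex in $\inte Q_j$. A bump function at that place, independent of
$x_1$ near the simplex, then gives $\gamma_j$ supported in $\inte Q_j$ with
$$
\partial_1\gamma_j=0\ \text{ near }K,\qquad\int_o\partial_1\gamma_j\,dx=1 .
$$
Let $N$ be a neighborhood of $K$, of volume less than $\delta$, on which all
$b_j$ and $\partial_1\gamma_j$ vanish.

Start with $s_0=0$ and $\vartheta_0=0$, and suppose that
$\sigma_{s_{j-1}}+\vartheta_{j-1}$ has been induced. Take a cutoff
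$0\leq\chi\leq1$, equal to $1$ near $K$ and supported in $N$. Put
$s_j=s_{j-1}+\chi\chi_j$, write $\sigma_{s_j}-\sigma_{s_{j-1}}=u\,dx$, and set
$$
\bar u(x')=\int u\,dx_1,\qquad
g=\int_{-\infty}^{x_1}(u-b_j\bar u)\,dx_1-c\gamma_j,\qquad
c=\int_o(u-b_j\bar u)\,dx .
$$
Then $g$ is supported in $\inte Q_j$, and $\int_o\partial_1g\,dx=0$ in both
cases. Put
$\vartheta_j=\vartheta_{j-1}-(b_j\bar u+c\,\partial_1\gamma_j)\,dx$.

The function $u$ is bounded independently of $\chi$. By (L), the quantities
$\bar u$, $c$ and $g$ tend to zero uniformly as $\supp\chi$ shrinks to $K$.
The new form $\sigma_{s_j}+\vartheta_j$ equals $\sigma_{s_j}$ on $N$ and
$\sigma_0+\vartheta_j$ outside $N$. It has no zero as long as we keep
$\vartheta_j$ small. It differs from the preceding form by $\partial_1g\,dx$,
so it is induced by Proposition~\ref{prop:cube}, applied with
$\epsilon=\delta/m$. The lemma follows after $m$ steps.
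\end{proof}

\subsection{Mixing along lines}
Let $B$ be the open unit ball of $\R^n$. For a function $u$ on $B$, put
$$
\|u\|_*=\sup_I\Bigl|\int_Iu\,dx_1\Bigr|,
$$
where $I$ runs over all segments of lines in $B$. Note that
$\|u\|_*\leq2\sup|u|$.

\begin{lemma}\label{lem:mix}
Let $a_0,a$ be smooth complex functions without zeros on $\overline B$, such
that $\int_Bp(a_0)\,dx\leq\int_Bp(a)\,dx$ for all sublinear $p$. Then there
are diffeomorphisms $\psi$ of $B$, isotopic to the identity with compact
support, such that $\psi^*(a\,dx)=b\,dx$ with $\|b-a_0\|_*$ arbitrarily small.
\end{lemma}
\begin{proof}
Let $0<\eta<\min|a_0|$. Cut $B$ into open convex pieces $C_1,\ldots,C_m$ by a
cubical grid with no face parallel to the $x_1$-axis. Take the grid so fine
that $a_0$ differs by less than $\eta$ on $C_i$ from its mean value $c_i$.
In particular $c_i\neq0$.

There are measurable functions $\theta_i\geq0$ on $B$ with
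\begin{equation}\label{eq:bl}
\sum_i\theta_i=1,\qquad\int_B\theta_ia\,dx=c_i|C_i| .
\end{equation}
This is Blackwell's argument. The vectors $(\int\theta_ia\,dx)_i$ form a
compact convex subset of $\C^m$. If it did not contain $(c_i|C_i|)_i$, there
would be real linear functions $\ell_i$ with
$$
\int_B\max_i\ell_i(a)\,dx<\sum_i\int_{C_i}\ell_i(a_0)\,dx
\leq\int_B\max_i\ell_i(a_0)\,dx,
$$
contrary to the hypothesis.

Let $\lambda$ be the positive step function which equals
$\lambda_i=|C_i|^{-1}\int\theta_i|a|\,dx$ on $C_i$. Then
$\int\lambda\,dx=\int|a|\,dx$. Fix $\Lambda$ larger than $\lambda$, $|a|$ and
$\eta$, and put $\delta=\eta/\Lambda$. Divide $S^1$ into open arcs of length
less than $\delta$, whose end points have preimages of measure zero under
$a/|a|$. Let $G_l\subset B$ be the non-empty preimages of the arcs, and pick
a point $\zeta_l$ in the $l$-th arc. The numbers
$t_{il}=\int_{G_l}\theta_i|a|\,dx\big/\int_B\theta_i|a|\,dx$ satisfy
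\begin{equation}\label{eq:t}
\sum_lt_{il}=1,\quad
\Bigl|\lambda_i\sum_lt_{il}\zeta_l-c_i\Bigr|<\eta,\quad
\sum_i\lambda_it_{il}|C_i|=\int_{G_l}|a|\,dx .
\end{equation}

Next we laminate each $C_i$ by hyperplanes $x_1=\text{const}$, with a small
period $h$. One period consists of a layer of {\it type} $l$ and width
$(1-\delta)t_{il}h$ for each $l$, and a gap of width $\delta h$. The
non-empty intersections of $C_i$ with its open layers will be called
{\it cells}. Let $b_1=\lambda_i\zeta_l$ on the cells of type $l$ in $C_i$,
and $b_1=0$ elsewhere. A line meets each $C_i$ in an interval, and on $C_i$
the mean of $b_1$ over a period is within $3\eta$ of $a_0$. For small $h$ we
therefore have
\begin{equation}\label{eq:b1}
\|b_1-a_0\|_*<7\eta,
\end{equation}
and the gaps meet each line in length less than $3\delta$.

As $h\to0$, the largest $\lambda$-mass of a cell tends to zero. By
\eqref{eq:t}, the total $\lambda$-mass of the cells of type $l$ tends to
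$(1-\delta)\int_{G_l}|a|\,dx$. Fix finitely many disjoint open boxes in $G_l$
which carry more than the fraction $1-\delta/2$ of its $|a|$-mass. By cutting
successive slices from them, we can assign to each cell of type $l$, for
small $h$, an open box in $G_l$ whose $|a|$-mass equals the $\lambda$-mass of
the cell. These boxes are disjoint. We now fix $h$.

The boundaries of the cells meet each line in a finite set; here we use that
$B$ is round. By (L), there is a smooth closed convex disc $D_k$ in each cell
such that $B\setminus\bigcup D_k$ meets each line in length less than
$4\delta$. In the assigned box choose a closed disc $D_k'$ whose $|a|$-mass
equals the $\lambda$-mass of $D_k$. Smooth $\lambda$ away from the discs, and
adjust the integral by a small bump function. This gives a smooth $\rho$ with
$$
0<\rho<\Lambda,\quad\rho=\lambda\text{ on }\bigcup D_k,\quad
\rho=|a|\text{ near }\partial B,\quad\int_B\rho\,dx=\int_B|a|\,dx .
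$$

By (D), there is $\psi_1$, isotopic to the identity with compact support,
such that $\psi_1(D_k)=D_k'$. Write $\psi_1^*(|a|\,dx)-\rho\,dx=d\alpha$ with
$\alpha$ compactly supported in $B$. Since $\int_{\partial D_k}\alpha=0$, we
may subtract an exact form so that $\alpha$ pulls back to zero on each
$\partial D_k$. The vector fields defined by
$\iota_{V_t}(\rho\,dx+t\,d\alpha)=-\alpha$ are then tangent to these spheres.
Let $\psi_2$ be their time-one mapping, and put $\psi=\psi_1\circ\psi_2$.
Then $\psi^*(|a|\,dx)=\rho\,dx$ and $\psi(D_k)=D_k'$.

Hence $b=\rho\cdot(a/|a|)\circ\psi$ satisfies $|b-b_1|<\eta$ on the discs and
$|b-b_1|<2\Lambda$ elsewhere. So $\|b-b_1\|_*\leq2\eta+8\Lambda\delta=10\eta$,
and \eqref{eq:b1} gives $\|b-a_0\|_*<17\eta$.
\end{proof}

\subsection{The exact solution}

\begin{prop}\label{prop:exact}
Let $(K,o)$ be a skeleton, and let $\omega$ be a complex volume form whose
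phase $\mu$ satisfies $d\mu\neq0$ at some point of $K$. Let $\varphi_1$ be a
totally real embedding such that $\omega_1=\omega_{\varphi_1}$ equals
$\omega$ near $K$, and
\begin{equation}\label{eq:o}
\int_op(\omega_1)\leq\int_op(\omega)\quad\text{for all sublinear }p.
\end{equation}
Then for each $\epsilon>0$ there is a diffeomorphism $\Psi$ of $M$, isotopic
to the identity, such that $\Psi^*\omega$ is induced by an embedding
$\epsilon$-isotopic to $\varphi_1$.
\end{prop}
\begin{proof}
The support of $\omega-\omega_1$ lies in a union of closed discs, one in each
open $n$-simplex. Take one more small disc, disjoint from these, around a
point of $K$ where $\mu$ can serve as a coordinate. By (D), there is a chart
with the following two properties.
\begin{itemize}
\item The former discs lie in $B$, and on them the orientation of the chart
is $o$.
\item The last disc lies outside $\overline B$ and contains
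$S=[2,3]\times[-2,2]^{n-1}$. On $S$ we have $\omega=e^{i\mu}\rho\,dx$ with
$\rho>0$, where $\mu$ is a non-constant affine function of $x_1$.
\end{itemize}
Write $\omega=a\,dx$ and $\omega_1=a_1\,dx$. Since the two forms agree
outside the former discs, \eqref{eq:o} gives
$\int_Bp(a_1)\,dx\leq\int_Bp(a)\,dx$. Let $\eta$ be given by
Proposition~\ref{prop:cube} for $\varphi_1$ and $Q=[-4,4]^n$. As $\cos\mu$
and $\sin\mu$ are linearly independent on $(2,3)$, there are smooth real
functions $k_1(x_1),k_2(x_1)$ supported in this interval with
$$
\int k_1e^{i\mu}\,dx_1=1,\qquad\int k_2e^{i\mu}\,dx_1=i .
$$

Lemma~\ref{lem:mix} gives $\psi$, supported in $B$, with $\psi^*\omega=b\,dx$
and $\|b-a_1\|_*<\delta$, where $\delta$ is still at our disposal. The
function $b-a_1$ has compact support in $B$ and zero integral. Put
$$
w(x')=\int(b-a_1)\,dx_1,\qquad\rho'=\rho-k_1\re w-k_2\im w .
$$
Then $|w|<\delta$, so $\rho'>0$ on $S$ for small $\delta$. Since
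$\int w\,dx'=0$, the functions $\re w$ and $\im w$ are divergences of vector
fields with compact support in $(-2,2)^{n-1}$. Hence
$\rho'-\rho=\operatorname{div}W$ for a field $W$ supported in $\inte S$ with
zero first component. Let $\psi'$ be the time-one mapping of the fields
$-W/((1-t)\rho+t\rho')$. It preserves $x_1$ and pulls $\rho\,dx$ back to
$\rho'\,dx$. Thus $\psi'^*\omega=e^{i\mu}\rho'\,dx$ on $S$.

For $\Psi=\psi\circ\psi'$ we obtain
$$
\Psi^*\omega-\omega_1=
\bigl\{b-a_1-e^{i\mu}(k_1\re w+k_2\im w)\bigr\}\,dx .
$$
The integral of the expression in braces is exactly zero on every line. It
therefore equals $\partial_1g$, with $g$ supported in $\inte Q$ and
$$
|g|\leq\delta\,(1+\|k_1\|_{L^1}+\|k_2\|_{L^1}).
$$
For small $\delta$ this is less than $\eta$, and Proposition~\ref{prop:cube}
completes the proof.
\end{proof}

\section{The realization theorems}

It remains to apply Lemma~\ref{lem:sk} without violating \eqref{eq:o}. For
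this purpose we first shorten $\omega_0$ a little, by Lemma~\ref{lem:nm}(i).

\subsection{Proof of Theorem~\ref{thm:main}}
Assume (a), and let $\epsilon>0$. It suffices to find $\Psi$ isotopic to the
identity such that $\Psi^*\omega$ is induced by an embedding $\hat\varphi$
which is $3\epsilon$-isotopic to $\varphi_0$. For then
$\varphi=\hat\varphi\circ\Psi^{-1}$ has the required properties, and
Proposition~\ref{prop:an} takes care of analyticity.

\smallskip
{\it Case 1: $M$ is oriented and $\mu$ is constant.} Taking
$p(z)=|z|-\re(e^{-i\mu}z)$, we see that $\omega_0$ has the same constant
phase. Moser's theorem \cite{moser} gives $\Psi$ with
$\Psi^*\omega=\omega_0$.

\smallskip
{\it Case 2: $M$ is oriented and $\mu$ is not constant.} Choose a skeleton
passing through a point where $d\mu\neq0$. By the values of a form we mean
its coefficients in positively oriented charts. Let $\Gamma$ be the convex
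cone generated by the values of $\omega$. It is either $\C$ or a closed
sector with angle in $(0,\pi]$, and $c=\int\omega$ lies in its interior.
Taking $p=\operatorname{dist}(\cdot,\Gamma)$, we see that $\omega_0$ has
values in $\Gamma$.

Let $\nu$ be a positive volume form with integral $1$, and put
$$
\omega'=(1-\tau)\omega_0+\tau c\,\nu .
$$
Fix $\tau>0$ so small that $\omega'$ is induced by an embedding
$\epsilon$-isotopic to $\varphi_0$. The values of $\omega'$ lie in
$\inte\Gamma$. If $\Gamma=\C$, put $\Gamma_0=\C$, and let $\sigma_t$ be any
smooth path of complex volume forms from $\omega'$ to $\omega$. Otherwise,
let $\Gamma_0\subset\{0\}\cup\inte\Gamma$ be a closed sector whose interior
contains the values of $\omega'$, and let
$\sigma_t=(1-t)\omega'+t\omega$, which has no zero.

Consider the compact set of real linear functions $\ell$ of norm $1$ which
are non-negative at some unit vector of $\Gamma_0$. None of them is
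non-positive on all of $\Gamma$. Hence there is $\kappa>0$ such that all of
them satisfy
\begin{equation}\label{eq:kappa}
\int\max(\ell,0)(\omega)\geq\kappa .
\end{equation}
Apply Lemma~\ref{lem:sk} with a small $\delta<\epsilon$, and write the
resulting form as $\omega_1=s\omega+\sigma$. For small $\delta$ the form
$\sigma$ has values in $\Gamma_0$, and
\begin{equation}\label{eq:small}
\int|\sigma-\omega'|+\int s|\omega|<\tau\kappa .
\end{equation}

We verify \eqref{eq:o}. Since $\int\omega_1=c$, we may subtract from $p$ a
linear function supporting it at $c$. So assume that $p\geq0$ and $p(c)=0$.
Let $q$ be the maximum of all linear $\ell\leq p$ which are non-negative at
some unit vector of $\Gamma_0$, and let $L$ be their largest norm. Then $q$
is sublinear with Lipschitz constant $L$, and
$$
0\leq q\leq p,\qquad q=p\text{ on }\Gamma_0,\qquad q(c)=0,\qquad
\int q(\omega)\geq\kappa L,
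$$
the last by \eqref{eq:kappa}. From $\omega_0\preceq\omega$ we get
$$
\int q(\omega')\leq(1-\tau)\int q(\omega_0)\leq\int q(\omega)-\tau\kappa L .
$$
Together with \eqref{eq:small}, this gives
$$
\int p(\sigma)=\int q(\sigma)\leq\int(1-s)q(\omega)\leq\int(1-s)p(\omega).
$$
As $p(\omega_1)\leq s\,p(\omega)+p(\sigma)$, we obtain \eqref{eq:o}. Now
Proposition~\ref{prop:exact} applies.

\smallskip
{\it Case 3: $M$ is non-orientable.} Every $n$-form is now exact. Every
skeleton contains a point where $d\mu\neq0$, since otherwise a constant
multiple of $\omega$ would orient $M$ along the $1$-skeleton. In particular,
$$
\kappa=\tfrac12\min_{|\ell|=1}\int|\ell(\omega)|>0 .
$$
Fix $\tau>0$ so small that $\omega''=(1-\tau)\omega_0$ is induced by an
embedding $\epsilon/2$-isotopic to $\varphi_0$.

Let $\mathcal P$ be the set of sublinear $p\geq0$ with Lipschitz constant
$1$; it is compact for locally uniform convergence. Split $p\in\mathcal P$
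into its even and odd parts $p_+$ and $p_-$. Then $p_+$ is sublinear, and
$p_+\geq|\ell(\cdot)|/2$ for some $\ell$ of norm $1$. Hence
\begin{equation}\label{eq:even}
\int p_+(\omega)-\int p_+(\omega'')\geq\tau\int p_+(\omega)\geq\tau\kappa .
\end{equation}
On the other hand, $p_-(\omega)$ is a continuous real $n$-form, and
$$
\int_op(\omega)=\int p_+(\omega)+\int_op_-(\omega).
$$
We shall choose $o$ so that the odd parts nearly cancel.

Take a continuous section $\theta\not\equiv0$ of the real orientation line
bundle with $\int\theta\,(\omega-\omega'')=0$; these are two real linear
conditions. Rescale it so that
\begin{equation}\label{eq:theta}
\sup|\theta|<1,\qquad\sup|\theta|\int(|\omega|+|\omega''|)<\tau\kappa/4 .
\end{equation}
Choose a smooth real $n$-form $\beta$ with $\int\theta\beta=1$. There are
skeletons $(K_k,o_k)$ such that
\begin{equation}\label{eq:weak}
\int_{o_k}\sigma\to\int\theta\sigma
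\end{equation}
for every continuous $n$-form $\sigma$. To construct them, cover all but a
volume $1/k$ of $M$ by disjoint boxes of diameter less than $1/k$, taken from
a fixed finite atlas. In each box choose two disjoint closed discs which
occupy, up to $1/k$, the fractions $(1\pm\theta)/2$ of the box, with $\theta$
evaluated at the center. Give the first the orientation of the chart, and the
second the opposite one. By (D), a diffeomorphism of $M$ carries all these
discs, preserving their orientations, into one open $n$-simplex of a fixed
skeleton. Pull this skeleton back.

The convergence \eqref{eq:weak} is uniform on compact sets of continuous
forms, and so on
$\{p_-(\omega)-p_-(\omega''):p\in\mathcal P\}$. Put
$$
\omega'=\omega''+c_k\beta,\qquad
c_k=\int_{o_k}(\omega-\omega'')\Big/\int_{o_k}\beta .
$$
Then $c_k\to0$. Fix a large $k$, and let $(K,o)=(K_k,o_k)$. By
Lemma~\ref{lem:nm}(i), $\omega'$ is induced by an embedding
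$\epsilon$-isotopic to $\varphi_0$. By \eqref{eq:even}--\eqref{eq:weak},
$$
\int_o\omega'=\int_o\omega,\qquad
\int_op(\omega')\leq\int_op(\omega)-\tau\kappa/2\quad(p\in\mathcal P).
$$
Apply Lemma~\ref{lem:sk} to a path from $\omega'$ to $\omega$, with
$\delta<\epsilon$ so small that the resulting form $\omega_1$ satisfies
$\int|\omega_1-\omega'|<\tau\kappa/2$. Then \eqref{eq:o} holds for
$p\in\mathcal P$ and for linear $p$, hence for all sublinear $p$. Again
Proposition~\ref{prop:exact} applies. This completes the proof of
Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:cn}}
The conditions are necessary, since $\Omega$ is exact. Assume that they hold.
We claim that $t^n\omega_{\varphi_0}\preceq\omega$ for small $t>0$.

It suffices to consider $p\geq0$. Indeed, even sublinear functions are
non-negative, and in the oriented case both forms have zero integral. If $p$
has Lipschitz constant $L$, then $p\geq L\max(\ell,0)$ for some $\ell$ of
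norm $1$, and $p\geq L|\ell(\cdot)|$ if $p$ is even. The real form
$\ell(\omega)$ is not identically zero, for otherwise a constant multiple of
$\omega$ would be an exact real volume form. In the oriented case its
positive part carries half of its mass. By compactness,
$\int p(\omega)\geq\kappa L$ with $\kappa>0$ independent of $p$. Since
$\int p(t^n\omega_{\varphi_0})\leq t^nL\int|\omega_{\varphi_0}|$, the claim
follows.

For embeddings, deform $\varphi_0$ to $t\varphi_0$ and apply
Theorem~\ref{thm:main}. For immersions, extend $t\varphi_0$ to a local
diffeomorphism $\pi\colon X\to\C^n$, where $X$ is a neighborhood of the zero
section in its normal bundle. Pull back the complex structure and $\Omega$ by
$\pi$, apply Theorem~\ref{thm:main} to the zero section, and compose with
$\pi$. \qed

\subsection{Proof of the corollaries}
We use Gromov's $h$-principles in the following form (\cite[2.4.5]{gromov};
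see also \cite{forstneric} and \cite[Chapter~19]{em}). Let
$F\colon TM\to\C^n$ be a fiberwise injective real linear mapping with totally
real images. Then $F$ is homotopic, through such mappings, to the
differential of a totally real immersion. This immersion can be chosen to be
an embedding if $F$ is homotopic, through fiberwise injective linear
mappings, to the differential of an embedding.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
A totally real immersion trivializes $TM\otimes\C$. Conversely, let $F$ be a
trivialization. Multiplying its first component by a function, we may assume
that $F^*\Omega=\omega$. Hence some totally real immersion $\varphi_0$
induces a form homotopic to $\omega$, and Theorem~\ref{thm:cn} gives (a). For
(b) we must find an embedding which induces a form homotopic to $\omega$.

Let $M$ be orientable and $n$ even. Immersions in $\R^{2n}$ are then
classified by their normal Euler numbers \cite{hirsch}. That of $\varphi_0$
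is $\pm\chi(M)=0$, which is also that of a Whitney embedding. So the
$h$-principle for embeddings applies.

An orientable $3$-manifold is parallelizable. The Stiefel manifold $V_{6,3}$
is $2$-connected, so the only obstruction to deforming $F$ to the
differential of an embedding lies in $\pi_3(V_{6,3})$. The composition
$\pi_3(SU(3))\cong\pi_3(SO(6))\to\pi_3(V_{6,3})$ is onto, because
$\pi_2(SO(3))=0$. We can therefore remove the obstruction by composing $F$
with an $SU(3)$-valued function which is the identity outside a disc. This
does not change $F^*\Omega$.

For tori we use induction, the case $n=2$ being settled. Let
$\varphi\colon T^n\to\C^n$ be a totally real embedding, and let $v$ be a
nowhere zero normal field along it. Let $\gamma\colon S^1\to\C$ be a generic
immersion with any given rotation number. Choose a real function $u$ on $S^1$
which separates the two preimages of each double point of $\gamma$. For small
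$t>0$,
$$
(y,s)\mapsto(\varphi(y)+t\,u(s)v(y),\ \gamma(s))
$$
is a totally real embedding of $T^{n+1}$. The class of its phase in
$H^1(T^{n+1},\Z)$ is the sum of those of $\varphi$ and $\gamma$. Thus every
class occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nc}]
For a non-critical immersion, $e^{2i\mu}$ is a submersion onto $S^1$, hence a
fibration. Conversely, let $f\colon M\to S^1$ be a submersion and $\varphi_0$
a totally real embedding. Put
$F=\operatorname{diag}(f^{2k},1,\ldots,1)\circ d\varphi_0$. For a large
integer $k$, the phase of $F^*\Omega=f^{2k}\omega_{\varphi_0}$ has no
critical point. Since $\pi_1(SO(2n))=\Z/2$, the mapping $F$ is homotopic to
$d\varphi_0$ through fiberwise injective linear mappings. Hence some totally
real embedding induces a form homotopic to $F^*\Omega$.

If $M$ is non-orientable, $F^*\Omega$ is exact. If $M$ is oriented, the phase
of $F^*\Omega$ takes all values. The integrals $\int\rho\,F^*\Omega$ with
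smooth $\rho>0$ then form a dense convex cone in $\C$, which must be $\C$. In
either case some $\rho\,F^*\Omega$ with $\rho>0$ is exact, and
Theorem~\ref{thm:cn} induces it by an embedding. The proof for immersions is
the same.
\end{proof}

\end{document}
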